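\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\att}{att}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Feedback vertex sets and maximal number of attractors\\ in discrete dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a directed graph whose smallest feedback vertex set has $\tau$ vertices. A network with interaction graph $G$ and $q$ levels per component has at most $q^{\tau}$ asynchronous attractors. For fixed points, the exponent in this feedback bound is known to be too large in general. We prove that for attractors it is exact: on every directed graph there are networks with $q^{\tau-o(1)}$ attractors as $q\to\infty$. The result extends to components with unequal numbers of levels. It concerns the rule in which an updated component takes the value of its local function. For Thomas' unitary rule, in which the component moves by one unit, we prove that the answer is different: for every signed interaction graph, the maximal number of attractors equals the maximal number of fixed points up to a factor polynomial in $\log q$.

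\medskip\noindent
\emph{Key words:} Discrete dynamical system, Interaction graph, Feedback vertex set, Attractor, Fixed point, Guessing number.
\end{abstract}

\section{Introduction}

We study the number of attractors of a map $F=(f_1,\dots,f_n)$ from $X$ to itself, where $X=\prod_{i=1}^nX_i$ is a product of finite intervals of integers. Such a map is a standard model for a network of $n$ genes \cite{TA90}, and its attractors are then read as cell types. Experiments seldom determine $F$. They give better access to its \emph{interaction graph} $G(F)$, which has a positive (resp.\ negative) edge from $j$ to $i$ if, at some state, raising $x_j$ by one raises (resp.\ lowers) $f_i$. This leads to a basic question: \emph{How many attractors can a network with a given interaction graph have?}

Two asynchronous dynamics are attached to $F$, and we name them as in \cite{R10}. In the \emph{asynchronous state transition graph} $\Gamma(F)$, a transition replaces one component $x_i$ by $f_i(x)$. In the \emph{unitary} graph $\Gamma[F]$, a transition moves $x_i$ by one unit toward $f_i(x)$. The two graphs coincide in the Boolean case. In both, the attractors are the terminal strongly connected components, and the fixed points of $F$ are the attractors of size one.

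The classical upper bound is due to Aracena, Demongeot and Goles \cite{ADG04,A08} for the fixed points of Boolean networks. Richard, building on \cite{RC07}, extended it to attractors and to any number of levels. His theorem, which also has a local version, implies the following.

\begin{theorem}[\cite{R09}]\label{th:richard}
If $I$ meets every positive circuit of $G(F)$, then $\Gamma[F]$ has at most $\prod_{i\in I}|X_i|$ attractors.
\end{theorem}

If $I$ meets all the circuits, that is, if $I$ is a \emph{feedback vertex set}, then the same bound holds for $\Gamma(F)$ (Proposition~\ref{pr:upper} below). Another proof of the Boolean case is given in \cite{ST23}, and there are refinements for monotone networks \cite{ARS17} and for AND-NOT networks \cite{TPR25}.

We ask how sharp this \emph{feedback bound} is. Let $G$ be an unsigned directed graph, and let $\tau(G)$ be the minimum size of a feedback vertex set of $G$. Among the maps $F$ with $|X_i|=q$ for all $i$ and with $G(F)$ contained in $G$ (signs being ignored), let
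\[
\fix(G,q),\qquad \att[G,q],\qquad \att(G,q)
\]
be the maximal numbers of fixed points, of attractors in $\Gamma[F]$, and of attractors in $\Gamma(F)$. All three are at most $q^{\tau(G)}$. The first has received much attention, because Riis \cite{Ri07} showed that the solvability problem of network coding amounts to asking whether it reaches this bound; see \cite{G20} for a survey. In general it does not, even asymptotically.

\begin{theorem}[\cite{Ri07b,CM11,GR11}]\label{th:guess}
For every $G$, the limit $g(G)=\lim_{q\to\infty}\log_q\fix(G,q)$ exists. For the undirected pentagon $C_5$ we have $\fix(C_5,q)\le q^{5/2}$ and $g(C_5)=5/2$, whereas $\tau(C_5)=3$.
\end{theorem}

The number $g(G)$ is called the \emph{guessing number}, or entropy, of $G$. No combinatorial formula for it is known, and it is not determined by the Shannon information inequalities \cite{BCD17}. One could expect the same difficulties for attractors. An attractor has to withstand every order of updates, and a vertex without a loop cannot even remember its own value. The main result of this paper is that these difficulties disappear. A weak form is:

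\begin{theorem}\label{th:weak}
For every directed graph $G$,
\[
\lim_{q\to\infty}\log_q\att(G,q)=\tau(G).
\]
\end{theorem}

To our knowledge, the only general lower bounds on $\att(G,q)$ available so far were those on $\fix(G,q)$. The closest statement we know is Gadouleau's theorem \cite{G18} that a different quantity, the largest possible minimum Hamming distance between $x$ and $F(x)$, reaches $\tau(G)$ over large alphabets.

Our second result identifies the exponent for the unitary dynamics. Its full form takes the signs into account, and a weak form is:

\begin{theorem}\label{th:weakunit}
For every directed graph $G$,
\[
\lim_{q\to\infty}\log_q\att[G,q]=g(G).
\]
\end{theorem}

So the feedback bound always has the right exponent for $\Gamma(F)$, and it has the right exponent for $\Gamma[F]$ exactly when it has the right exponent for fixed points.

The proof of Theorem~\ref{th:weak} borrows from network coding the idea of storing generic linear combinations of a message together with their coefficients \cite{HMK06}. It borrows from distributed storage the idea that a recomputed vertex need not recover its former value \cite{DGW10}. Wu \cite{W10} showed, in the storage model, that a finite field suffices for an unbounded sequence of such repairs, the new coefficients being chosen in view of the whole current state. Here no vertex sees the whole state, and distant vertices may be updated arbitrarily often without its knowledge. Most of our work goes into overcoming this with finite alphabets.

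Section~\ref{sec:def} gives the definitions and treats the pentagon by hand. Section~\ref{sec:rich} introduces a rank condition on linear forms and shows that it survives substitution. Section~\ref{sec:schemes} constructs local rules that maintain this condition forever. Section~\ref{sec:main} derives the main result, for intervals of arbitrary sizes. Section~\ref{sec:unit} deals with the unitary dynamics, and Section~\ref{sec:comments} contains comments and open questions.

\section{Asynchronous state transition graphs and attractors}\label{sec:def}

Let $V=\{1,\dots,n\}$, let $X=\prod_{i\in V}X_i$ be a product of non-empty finite intervals of integers, and let $F:X\to X$. For $W\subseteq V$, we denote by $F_W(x)$ the state obtained from $x$ by replacing $x_i$ by $f_i(x)$ for all $i\in W$.

\begin{definition}
The directed graphs $\Gamma(F)$ and $\Gamma[F]$ have vertex set $X$. For each $x$ and $i$ with $f_i(x)\ne x_i$, the graph $\Gamma(F)$ has an edge from $x$ to $F_{\{i\}}(x)$, and $\Gamma[F]$ has an edge from $x$ to the state obtained by moving $x_i$ by one unit toward $f_i(x)$.
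\end{definition}

[The graph written $\Gamma(F)$ in \cite{R09} is the one written $\Gamma[F]$ here and in \cite{R10}.]

\begin{definition}
A \emph{trap domain} of one of these graphs is a non-empty set of states that no edge leaves. An \emph{attractor} is an inclusion-minimal trap domain. A \emph{strong trap domain} of $F$ is a non-empty set $D\subseteq X$ such that $F_W(D)\subseteq D$ for all $W\subseteq V$.
\end{definition}

Distinct attractors are disjoint, and each trap domain contains an attractor. So if $F$ has $k$ disjoint strong trap domains, then $\Gamma(F)$ has at least $k$ attractors.

Let $G$ be a directed graph on $V$, possibly with loops. We write $N(v)$ for the set of in-neighbors of $v$, and $N(P)=\bigcup_{v\in P}N(v)$ for $P\subseteq V$.

\begin{definition}
The map $F$ is a \emph{network on $G$} if each $f_v$ depends only on the components $x_u$ with $u\in N(v)$. Following \cite{R09}, we set
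\[
\mu(G,X)=\min_I\prod_{i\in I}|X_i|,
\]
where $I$ ranges over the feedback vertex sets of $G$.
\end{definition}

[This is the quantity of \cite{R09} for the signed graph in which each edge of $G$ has both signs.] The following upper bound is standard.

\begin{proposition}\label{pr:upper}
If $F:X\to X$ is a network on $G$, then $\Gamma(F)$ has at most $\mu(G,X)$ attractors.
\end{proposition}

\begin{proof}
Let $I$ be a feedback vertex set. Starting from $x$, update the vertices of $G-I$ once each, in a topological order. The final state depends only on the restriction of $x$ to $I$. Hence two states lying in distinct attractors have distinct restrictions to $I$.
\end{proof}

\begin{remark}\label{rem:extend}
The order on $X_i$ plays no role in $\Gamma(F)$ or in strong trap domains, so we may use arbitrary finite sets as alphabets. If the alphabets are enlarged, the local functions can be extended so as to give a network on the same graph, and the trap domains of both kinds are preserved.
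\end{remark}

The next example is not needed in the sequel, but it shows how attractors can outnumber fixed points.

\begin{example}\label{ex:pentagon}
We show that $\att(C_5,q)=\Theta(q^3)$. Indices are taken modulo $5$. Let $E=\FF_4^m$ and $e\in E^3$. Vertex $i$ holds a point $h_i$ of the projective plane over $\FF_4$, seen as a normalized linear form in three variables, and the value $h_i(e)\in E$. It also records the points that its neighbors held at its last update, and the points that they had then recorded for their own neighbors. We start from five points, no three collinear, with accurate records. We maintain the property that $h_j,h_{j+1},h_{j+3}$ are not collinear, for every $j$.

When $i$ is updated, it picks a point on the line $L$ through $h_{i-1}$ and $h_{i+1}$, so that it can compute its new value from those of its neighbors. The line $L$ contains neither $h_{i+2}$ nor $h_{i+3}$. Hence the property persists if the new point differs from $h_{i-1}$ and $h_{i+1}$ and avoids the line $L'$ through $h_{i+2}$ and $h_{i+3}$.

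Vertex $i$ does not see $L'$. Suppose however, by symmetry, that $i+2$ was updated more recently than $i+3$. If $i+1$ has not been updated since, then $L'$ meets $L$ in $h_{i+1}$. Otherwise $L'$ can be read in the records of $i+1$, and this is also the case if neither $i+2$ nor $i+3$ has been updated yet. So it is enough to avoid $h_{i-1}$, $h_{i+1}$ and at most two further points given by the records of $i-1$ and $i+1$. This is possible because $L$ has five points.

Each reachable state determines $e$. We thus get $|E|^3$ disjoint trap domains with alphabets of size $O(|E|)$.
\end{example}

\section{Rich sets of linear forms}\label{sec:rich}

In this section and the next, $G$ is a fixed directed graph on $V$ \emph{without loops}. For $A\subseteq V$, we write $\tau(A)$ for $\tau(G[A])$, where $G[A]$ is the induced subgraph. Deleting $k$ vertices lowers $\tau$ by at most $k$. Let $\FF$ be the algebraic closure of $\FF_2$. We use two properties of this field: it is infinite, and each of its finite subsets lies in a finite subfield.

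A \emph{located form} is a pair $a=(v_a,\ell_a)$, where $v_a\in V$ and $\ell_a$ is a linear form over $\FF$ in the variables $z_1,\dots,z_n$. For a set $S$ of located forms, let $V(S)=\{v_a:a\in S\}$. For $A\subseteq V$, let $\rk_A(S)$ be the rank of the forms $\ell_a$, $a\in S$, after setting $z_u=0$ for all $u\notin A$.

\begin{definition}
A finite set $\cR$ of located forms is \emph{rich} if it contains $(u,z_u)$ for all $u\in V$ and if
\begin{equation}\label{eq:rich}
\rk_A(S)\ \ge\ \tau(A)-\tau(A\setminus V(S))\qquad\text{for all }S\subseteq\cR\text{ and }A\subseteq V.
\end{equation}
\end{definition}

[Taking $A=V$, we see that if one picks in a rich set one form at each vertex, in any way, then the chosen forms have rank at least $\tau(G)$. The other sets $A$ are needed for the induction.]

\begin{lemma}\label{lem:base}
For each $v\in V$, the set $\cB_v=\{(u,z_u):u\in V\}\cup\{(v,\sum_{u\in N(v)}z_u)\}$ is rich.
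\end{lemma}

\begin{proof}
Let $S\subseteq\cB_v$, $A\subseteq V$ and $B=\{u\in A:(u,z_u)\in S\}$. Then $\rk_A(S)\ge|B|$, and the right side of \eqref{eq:rich} is at most $|A\cap V(S)|$. If $S$ does not contain $(v,\sum_{u\in N(v)}z_u)$, then $A\cap V(S)=B$ and we are done. Suppose that it does; we have $B\subseteq A\cap V(S)\subseteq B\cup\{v\}$. If $v$ has an in-neighbor in $A\setminus B$, then $\rk_A(S)=|B|+1$, which suffices. Otherwise $v$ lies on no circuit of $G[A\setminus B]$, so $\tau(A\setminus V(S))=\tau(A\setminus B)\ge\tau(A)-|B|$.
\end{proof}

Let $\cK$ be a finite set of located forms. For $c,\beta\in\FF^{\cK}$, we define two linear forms:
\[
\bar c=\sum_{a\in\cK}c_a\,z_{v_a},\qquad\qquad c[\beta]=\sum_{a\in\cK}c_a\,\beta_a\,\ell_a .
\]
They have the following meaning. Consider a linear computation that reads each input vertex $u$ many times and expects to find $z_u$ each time. Suppose that it finds instead various forms $\beta_a\ell_a$ with $v_a=u$. Then, for some $c$, its expected output is $\bar c$ and its actual output is $c[\beta]$. The next lemma says that richness survives such a change, however many readings there are.

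\begin{lemma}[substitution]\label{lem:subst}
Let $\cR$ and $\cK$ be rich sets, and let $\LL$ be a finite subfield of $\FF$. There exists $\beta\in\FF^{\cK}$ such that the following set is rich:
\[
\cK\ \cup\ \big\{(v,c[\beta]) : v\in V,\ c\in\LL^{\cK},\ (v,\bar c)\in\cR\big\}.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the finite set of pairs $(v,c)\in V\times\LL^{\cK}$ with $(v,\bar c)\in\cR$. Fix $S\subseteq\Omega$ and $A\subseteq V$, let $V(S)$ be the set of vertices occurring in $S$, and let $k=\tau(A)-\tau(A\setminus V(S))$. Let $C$ be the $S\times\cK$ matrix whose row $(v,c)$ is $c$. Let $L$ be the $\cK\times A$ matrix whose row $a$ lists the coefficients in $\ell_a$ of the variables $z_u$, $u\in A$. We want $C\,\mathrm{diag}(\beta)\,L$ to have rank at least $k$.

For $Z\subseteq\cK$, let $r_1(Z)$ be the rank of the columns of $C$ indexed by $Z$, and $r_2(Z)$ the rank of the rows of $L$ indexed by $Z$. Fix $Z$ and put $A'=A\setminus V(Z)$. Since $\cK$ is rich,
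\[
r_2(Z)\ \ge\ \tau(A)-\tau(A').
\]
For $u\in A'$, all the elements of $\cK$ located at $u$ belong to $\cK\setminus Z$. The sum of the corresponding columns of $C$ lists the coefficients of $z_u$ in the forms $\bar c$, $(v,c)\in S$. Since $\cR$ is rich, it follows that
\[
r_1(\cK\setminus Z)\ \ge\ \rk_{A'}\{(v,\bar c):(v,c)\in S\}\ \ge\ \tau(A')-\tau(A'\setminus V(S))\ \ge\ \tau(A')-\tau(A\setminus V(S)).
\]
Hence $r_1(\cK\setminus Z)+r_2(Z)\ge k$ for all $Z$.

By Edmonds' matroid intersection theorem \cite{E70}, the largest size of a common independent set of two matroids on $\cK$ with rank functions $r_1,r_2$ is $\min_Z\,(r_1(\cK\setminus Z)+r_2(Z))$. So there are sets $Y\subseteq\cK$, $S_0\subseteq S$ and $A_0\subseteq A$, of size $k$, such that the submatrices $C_{S_0,Y}$ and $L_{Y,A_0}$ are invertible. By the Cauchy--Binet formula, the minor of $C\,\mathrm{diag}(\beta)\,L$ on $S_0\times A_0$ is
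\[
\sum_{|Y'|=k}\det C_{S_0,Y'}\,\det L_{Y',A_0}\prod_{a\in Y'}\beta_a .
\]
The monomials are distinct, so this is a non-zero polynomial in $\beta$.

There are finitely many pairs $(S,A)$ and $\FF$ is infinite. We can therefore choose $\beta$, with non-zero entries, at which none of these polynomials vanishes. Then $\cK'=\{(v,c[\beta]):(v,c)\in\Omega\}$ satisfies \eqref{eq:rich}. Finally, for $a\in\cK$, the unit vector $c$ at $a$ shows that $(v_a,\beta_a\ell_a)\in\cK'$, because $(v_a,z_{v_a})\in\cR$. Rescaling forms changes neither side of \eqref{eq:rich}, so $\cK\cup\cK'$ is rich.
\end{proof}

\section{Linear schemes}\label{sec:schemes}

We now consider networks in which each vertex holds a \emph{label}, taken from a finite set, and a few \emph{registers}. The labels evolve on their own, and they dictate linear operations on the registers.

\begin{definition}
A \emph{scheme on $U\subseteq V$} consists of:
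\begin{enumerate}
\item a finite set of labels, one of which is called $\bot$, and an integer $d(\lambda)\ge0$ for each label $\lambda$, with $d(\bot)=0$; a vertex with label $\lambda$ has one \emph{main} register and $d(\lambda)$ \emph{auxiliary} registers;
\item for each $v\in U$ and each tuple of labels $(\lambda_u)_{u\in N(v)}$, a new label $\lambda$ for $v$, and an expression of each of its $1+d(\lambda)$ new registers as a linear combination over $\FF$ of the registers of its in-neighbors.
\end{enumerate}
\end{definition}

A \emph{schedule on $U$} is a finite sequence of (possibly empty) subsets of $U$. It defines a \emph{run} of the scheme. Initially, each $u\in V$ has label $\bot$ and main register $z_u$. At each step, the vertices of the current subset are updated simultaneously. Thus the registers always contain linear forms, and the vertices outside $U$ never change.

\begin{definition}
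A scheme is \emph{rich} if there is a rich set that contains $(v,\ell)$ whenever $\ell$ is the main register of $v$ in some run.
\end{definition}

Auxiliary registers enlarge the alphabet. We will make up for this by running many schemes side by side, of which few use auxiliary registers at any one time.

\begin{proposition}\label{pr:schemes}
For every non-empty $U\subseteq V$ and every $\eps>0$, there is a finite non-empty list of rich schemes on $U$ with the following property. For every schedule on $U$ and every vertex $v$, the number of auxiliary registers of $v$ at the end of the run, averaged over the list, is at most $\eps$.
\end{proposition}

Here is the idea of the proof. A clock divides each run into \emph{epochs}, an epoch ending when some vertex has heard from all of $U$. Each epoch is divided into boundedly many \emph{phases}. A phase may be arbitrarily long, but it involves only a proper subset of $U$, and so it can be handled by induction. With Lemma~\ref{lem:subst}, this takes care of any bounded number $T$ of epochs. Once every $T$ epochs, auxiliary registers are used to gather the information and to encode it afresh. Shifting the origin of the clock spreads this cost over the list.

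\begin{proof}
We use induction on $|U|$. If $U=\{v\}$, we take one scheme, with the single label $\bot$, in which $v$ adds up the main registers of its in-neighbors. Since $v$ has no loop, this scheme is rich by Lemma~\ref{lem:base}.

Suppose that $|U|\ge2$. Choose $T\ge3$ with $2n/(T-1)\le\eps/2$. For each non-empty $P\subsetneq U$, take the list given by the induction hypothesis for $P$ and $\eps/2$. We construct one scheme on $U$ for each choice of
\begin{itemize}
\item an integer $t_0\in\{1,\dots,T-1\}$, and
\item for each non-empty $P\subsetneq U$, a scheme $\Sigma_P$ in the list of $P$.
\end{itemize}
These schemes form the required list. We fix such a choice until Step 6. Let $\cR_P$ be a rich set for $\Sigma_P$, and let $\LL_P$ be a finite field containing the coefficients of $\Sigma_P$.

\step{Step 1: the clock.}
A \emph{phase} is a pair $(t,P)$, where $t$ is an integer, called the \emph{epoch}, and $P\subsetneq U$. We write $(t,P)\le(t',P')$ if $t<t'$, or if $t=t'$ and $P\subseteq P'$. Every vertex of $V$ starts in phase $(t_0,\emptyset)$.

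When $v\in U$ is updated, let $(t_u,P_u)$ be the phases of its in-neighbors, let $t$ be the largest $t_u$ (with $t=t_0$ if $N(v)$ is empty), and let
\[
Q=\{v\}\cup\bigcup_{u\in N(v),\ t_u=t}P_u .
\]
If $Q\ne U$, the new phase of $v$ is $(t,Q)$. If $Q=U$, it is $(t+1,\{v\})$, and we say that $v$ \emph{ticks}. The clock has the following properties.
\begin{itemize}
\item[(C1)] The new phase $(t,P)$ of $v$ satisfies $v\in P$, and it is at least each of the phases that $v$ reads.
\item[(C2)] The successive phases of a vertex form a non-decreasing sequence.
\item[(C3)] The epochs of two vertices of $U$ always differ by at most one. When a vertex receives epoch $t$, each in-neighbor in $U$ is read in epoch $t-1$ or $t$.
\end{itemize}
Property (C1) is immediate. For (C2), note that $(t,Q)$ is a non-decreasing function of the phases read. The new phase is a non-decreasing function of $(t,Q)$, because $Q$ always contains $v$. The first update of $v$ starts from the least phase $(t_0,\emptyset)$. By induction on time, the phases read at a later update of $v$ are at least those read at its previous update, and (C2) follows.

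For (C3), an induction using (C2) shows that whenever some vertex is in phase $(t,P)$, all the vertices of $P$ have epoch at least $t$. So when $v$ ticks into epoch $t$, all the vertices of $U\setminus\{v\}$ had epoch at least $t-1$ before the update. An epoch $t>t_0$ first appears through a tick, and from then on all of $U$ has epoch at least $t-1$. This proves the first assertion. The second follows: for a tick we use $v\notin N(v)$, and otherwise either $t=t_0$ or some in-neighbor already has epoch $t$.

A label will store only $P$, the residue of $t$ modulo $T$, and whether $t\ge T$. The vertices outside $U$ have no effect on the clock. By (C3) and $T\ge3$, the stored data suffice to compare the epochs of the other in-neighbors. Hence $v$ can compute its own stored data, and can tell which in-neighbors are in its new phase.

\step{Step 2: choice of the coefficients.}
Let $I$ be a feedback vertex set of $G[U]$ of size $\tau(U)$, and let
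\[
J=I\cup(N(U)\setminus U).
\]
Each vertex of $I$ lies on a circuit of $G[U]$, so $J\subseteq N(U)$. We write $z_J$ for the variables $z_w$, $w\in J$.

We first define forms $\varphi_v$. Put $\varphi_u=z_u$ for $u\in I\cup(V\setminus U)$, and start from the rich set $\{(u,z_u):u\in V\}$. Treat the vertices $v\in U\setminus I$ in a topological order. For each, enlarge the current rich set by applying Lemma~\ref{lem:subst} with $\cR=\cB_v$ and $\LL=\FF_2$. Put $\varphi_v=c[\beta]$, where $c$ is the indicator vector of $\{(u,\varphi_u):u\in N(v)\}$. We end with a rich set $\cK_0$ that contains all the $(v,\varphi_v)$. For $v\in U$, the form $\varphi_v$ involves only $z_J$.

Next, enumerate the pairs $(r,P)$ with $1\le r\le T-1$ and $\emptyset\ne P\subsetneq U$ as $\alpha_1,\dots,\alpha_s$, in an order that extends $\le$. For $k=1,\dots,s$, with $\alpha_k=(r,P)$, apply Lemma~\ref{lem:subst} to $\cR_P$, $\cK_{k-1}$ and $\LL_P$. This gives a vector $\beta^k$ indexed by $\cK_{k-1}$ and a rich set $\cK_k\supseteq\cK_{k-1}$. Put $\cK=\cK_s$.

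Finally, let $\LL$ be a finite field that contains the fields $\LL_P$, the entries of the vectors $\beta^k$ and the coefficients of the forms in $\cK$. Apply Lemma~\ref{lem:subst} once more, with both rich sets equal to $\cK$ and with the field $\LL$. This gives a vector $\gamma$ indexed by $\cK$ and a rich set $\cK^*\supseteq\cK$.

\step{Step 3: the rules.}
Each register carries a \emph{tag}, which is a linear form over $\LL$. Initially the tag of the main register of $u$ is $z_u$. When a register is computed as a linear combination of registers, its tag is the same combination of their tags, except in the two places marked $(*)$ below. A label consists of the stored clock data, the tags of the registers and, possibly, an \emph{inner label} belonging to one of the $\Sigma_P$. The label $\bot$ stands for the initial data. There are finitely many labels.

Suppose that an update gives $v$ the phase $(t,P)$, and let $r\in\{0,\dots,T-1\}$ be the residue of $t$ modulo $T$. The registers of $v$ are computed as follows.
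\begin{itemize}
\item[(R0)] If $t>T$, the main register of each in-neighbor $u\notin U$ is multiplied by $\gamma_{(u,z_u)}$ before any use, and its tag remains $z_u$. $(*)$

\item[(R1)] If $r\ne0$, let $(r,P)=\alpha_k$. Then $v$ applies the rule of $\Sigma_P$. This gives its inner label and its \emph{inner registers}, among which is its main register. An in-neighbor in phase $(t,P)$ supplies its inner label and inner registers. Any other in-neighbor $u$ is treated as having label $\bot$, with register equal to $\beta^k_{(u,\ell)}$ times its main register, where $\ell$ is the tag of the latter.

\item[(R2)] If $r=T-1$, then $v$ also stores a \emph{table}. It has one auxiliary register for each $w\in N(P)$, which is a copy of a main register held by $w$ at some earlier time. If $w\in N(v)$, it is copied from $w$. Otherwise, $w\in N(P_u)$ for some in-neighbor $u$ in a phase $(t,P_u)$, and it is copied from the table of the least such $u$.

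\item[(R3)] If $r=0$, then $v$ has auxiliary registers $y_w$, $w\in J$, with tags $z_w$. Its main register is $\varphi_v(y)$, with tag $\varphi_v$. If $v$ does not tick, it copies the $y_w$ from its least in-neighbor of epoch $t$, which exists because $t\ne t_0$. If $v$ ticks, then $Q=U$. So $v$ can assemble as in (R2), from the main registers of its in-neighbors and the tables of epoch $t-1$, a full table $(\eta_w)_{w\in N(U)}$. Let $\ell_w$ be the tag of $\eta_w$. There are two cases.
\begin{itemize}
\item If $t=T$, then $y_w=\gamma_{(w,\ell_w)}\,\eta_w$, and the tag of $y_w$ is declared to be $z_w$. $(*)$
\item If $t>T$, then $y_w$ is a linear combination over $\LL$ of the entries of the table. Its coefficients are chosen, as a function of the tags, so that the resulting tag is $z_w$.
\end{itemize}
\end{itemize}
The last two cases can be told apart, since the labels of epoch $t-1$ record whether $t-1\ge T$. On tuples of labels that occur in no run, the rules are arbitrary.

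\step{Step 4: the rules are well defined.}
If the main register of $v$ has tag $\ell$, we call $(v,\ell)$ the \emph{main tag} of $v$. We prove, by induction on time in any run, that the rules can be applied and that
\begin{equation}\label{eq:tags}
\text{the main tag of a vertex in phase $(t,P)$ lies in }
\begin{cases}
\cK_0&\text{if }P=\emptyset\text{ or }r=0,\\
\cK_k&\text{if }(r,P)=\alpha_k.
\end{cases}
\end{equation}
The first line of \eqref{eq:tags} follows from the definition of $\cK_0$.

Consider a phase $\alpha=(t,P)$ with $(r,P)=\alpha_k$. Define the \emph{$\alpha$-schedule} by keeping, at each step, only the updated vertices that receive phase $\alpha$. By (C1), it is a schedule on $P$. Let $u$ be an in-neighbor read during one of these updates. By (C1) and (C2), there are two possibilities.
\begin{itemize}
\item Either $u$ is in phase $\alpha$, and its last update belongs to the $\alpha$-schedule.
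\item Or $u$ is in a smaller phase, and it has not yet occurred in the $\alpha$-schedule. By (C3), $u$ has then never been updated, or has epoch $t-1$ or $t$. By \eqref{eq:tags}, its main tag $a$ lies in $\cK_{k-1}$, so $\beta^k_a$ is defined.
\end{itemize}
In the second case, the run of $\Sigma_P$ under the $\alpha$-schedule reads at $u$ the label $\bot$ and the register $z_u=\bar c$, where $c$ is the unit vector at $a$. Rule (R1) reads instead the label $\bot$ and a register with tag $c[\beta^k]$. Both $\bar c$ and $c[\beta^k]$ are linear in $c$. By induction along the $\alpha$-schedule, we obtain the following for every vertex $v$ in phase $\alpha$.
\begin{itemize}
\item[(S1)] The inner label of $v$ is its label in the run of $\Sigma_P$ under the $\alpha$-schedule.
\item[(S2)] For each inner register of $v$, there is $c\in\LL_P^{\cK_{k-1}}$ such that its tag is $c[\beta^k]$ and the corresponding register in that run is $\bar c$.
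\end{itemize}
For the main register we have $(v,\bar c)\in\cR_P$, and thus $(v,c[\beta^k])\in\cK_k$. This proves \eqref{eq:tags}.

It remains to check (R3) at a tick. The set $S=\{(w,\ell_w):w\in N(U)\}$ consists of earlier main tags, so $S\subseteq\cK$. In particular the factors $\gamma_{(w,\ell_w)}$ are defined.

Suppose that $t>T$. All the tags held in epochs at least $T$ involve only $z_J$. Indeed, this is true by construction in the epochs divisible by $T$, and by (C3) a vertex receiving an epoch larger than $T$ reads only vertices of epoch at least $T$ and vertices of $N(U)\setminus U$. So the $\ell_w$ involve only $z_J$. Moreover $\ell_w=z_w$ for $w\in N(U)\setminus U=J\setminus I$. Since $\cK$ is rich and $G[U\setminus N(U)]$ has no edge,
\[
\rk_U(S)\ \ge\ \tau(U)-\tau(U\setminus N(U))\ =\ |I|.
\]
Hence the $\ell_w$ span all the forms in $z_J$. Their coefficients lie in $\LL$, so each $z_w$ with $w\in J$ is a linear combination of them over $\LL$, as required.

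\step{Step 5: the scheme is rich.}
We compare the registers with their tags. By (C1), a vertex receiving an epoch smaller than $T$ reads only such epochs, and it uses no rule marked $(*)$. So in these epochs each register equals its tag, and the main registers give elements of $\cK\subseteq\cK^*$.

We claim that each register held in an epoch at least $T$ has the following property:
\begin{equation}\label{eq:true}
\text{for some $c\in\LL^{\cK}$, the register equals $c[\gamma]$ and its tag is $\bar c$.}
\end{equation}
The two rules marked $(*)$ are applied to registers of epochs smaller than $T$, which equal their tags. They produce a register $\gamma_a\ell_a$ with tag $z_{v_a}$, for some $a\in\cK$. This is \eqref{eq:true} with $c$ the unit vector at $a$. By (C3) and (R3), these two rules are the only way in which a vertex receiving an epoch at least $T$ uses a register of an epoch smaller than $T$. Every other operation is a linear combination over $\LL$, applied to registers and tags alike, and it preserves \eqref{eq:true}. This proves the claim.

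For the main register of $v$, we have $(v,\bar c)\in\cK$ by \eqref{eq:tags}, and so $(v,c[\gamma])\in\cK^*$. The rich set $\cK^*$ does not depend on the schedule. Hence the scheme is rich.

\step{Step 6: counting the auxiliary registers.}
Fix a schedule and a vertex $v$. If $v$ is never updated, it has no auxiliary register. Otherwise its final phase is $\alpha=(t_0+j,P)$, where $j$, $P$ and the $\alpha$-schedule depend only on the given schedule. Indeed, the clock ignores the schemes $\Sigma_{P'}$, and changing $t_0$ only shifts all the epochs.

By (S1) and the induction hypothesis, the number of auxiliary registers coming from (R1) is at most $\eps/2$ on average over $\Sigma_P$, for each $t_0$. Rules (R2) and (R3) add at most $n$ registers, and they do so only if $t_0+j\equiv-1$ or $0\pmod T$. This holds for at most two of the $T-1$ values of $t_0$. The overall average is thus at most $\eps/2+2n/(T-1)\le\eps$.
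\end{proof}

\section{Feedback vertex sets and attractors}\label{sec:main}

\begin{theorem}[main result]\label{th:main}
For every directed graph $G$ and every $\eps>0$, there is $\kappa>0$ with the following property. For every product $X$ of non-empty finite intervals, one for each vertex, there is a network $F:X\to X$ on $G$ with at least $\kappa\,\mu(G,X)^{1-\eps}$ disjoint strong trap domains. Consequently, the maximal number of attractors in $\Gamma(F)$, over the networks $F:X\to X$ on $G$, lies between
\[
\kappa\,\mu(G,X)^{1-\eps}\qquad\text{and}\qquad\mu(G,X).
\]
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{pr:upper}. We may assume that $\eps<1$. Since $X$ is itself a strong trap domain, we may also assume that $\mu(G,X)$ is large in terms of $G$ and $\eps$.

\step{Intervals of equal size.}
Suppose that $|X_i|=q$ for all $i$, and let $\tau=\tau(G)$. A vertex with a loop belongs to every feedback vertex set. Giving it the function $f_v(x)=x_v$, and letting the other vertices ignore it, multiplies the number of disjoint strong trap domains by $q$. So we may assume that $G$ is non-empty and has no loop.

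Let $\Sigma_1,\dots,\Sigma_M$ be the list given by Proposition~\ref{pr:schemes} for $U=V$ and $\eps$. Let $\LL$ be a finite field that contains their coefficients, and let $E=\LL^m$. We now let the registers hold elements of $E$. Let $Y$ be the set of $M$-tuples whose $j$th entry is a label of $\Sigma_j$ together with values in $E$ for its registers, and which have at most $\eps M$ auxiliary registers in total. Then
\[
|Y|\le C\,|E|^{(1+\eps)M},
\]
where $C$ does not depend on $m$. Define $F:Y^n\to Y^n$ by letting $f_v$ apply the $M$ rules of $v$ side by side; if the result is not in $Y$, then $f_v$ returns a fixed element of $Y$. This is a network on $G$.

For $e=(e^1,\dots,e^M)\in(E^n)^M$, consider the state in which all the labels are $\bot$ and the main register of $u$ in $\Sigma_j$ is $e^j_u$. Let $D(e)$ be the set of states obtained from it by applying any sequence of maps $F_W$. It is a strong trap domain. By Proposition~\ref{pr:schemes}, the exceptional case in the definition of $f_v$ never occurs on $D(e)$. So each state of $D(e)$ is given by the $M$ runs of a common schedule, with $e^j$ substituted for $z$ in the $j$th run. In such a state, the vector of main registers of $\Sigma_j$ is $Be^j$ for some $n\times n$ matrix $B$ over $\LL$. By \eqref{eq:rich} with $A=V$, this matrix has rank at least $\tau$.

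If $D(e)$ meets $D(e')$, then for each $j$ we have $Be^j=B'(e')^j$ for two such matrices $B,B'$. Given $e^j$, $B$ and $B'$, this equation has at most $|E|^{n-\tau}$ solutions $(e')^j$. So for each $e$, at most $(|\LL|^{2n^2}|E|^{n-\tau})^M$ tuples $e'$, including $e$, are such that $D(e')$ meets $D(e)$. A greedy selection gives at least
\[
|\LL|^{-2n^2M}\,|E|^{\tau M}
\]
pairwise disjoint sets $D(e)$.

Given a large $q$, take the largest $m$ with $C|E|^{(1+\eps)M}\le q$. Then $|E|^M\ge\kappa'q^{1/(1+\eps)}\ge\kappa'q^{1-\eps}$, where $\kappa'>0$ does not depend on $q$. With Remark~\ref{rem:extend}, this settles the case of equal sizes.

\step{Intervals of arbitrary sizes.}
Fix an integer $k\ge2n/\eps$. Let $\mu=\mu(G,X)$ and $q=\lfloor\mu^{1/k}\rfloor$; we may assume that $q\ge2$. Put
\[
w_i=\min\big(k,\lfloor\log_q|X_i|\rfloor\big).
\]
Let $G'$ have $w_i$ copies of each vertex $i$, with an edge from each copy of $j$ to each copy of $i$ whenever $G$ has an edge from $j$ to $i$.

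Let $I'$ be a feedback vertex set of $G'$, and let $I$ be the set of vertices of $G$ that have no copy outside $I'$. A circuit of $G-I$ would lift to $G'-I'$, so $I$ is a feedback vertex set of $G$. Either $w_i=k$ for some $i\in I$, or $\sum_{i\in I}w_i\ge\log_q\mu-n\ge k-n$. Hence $\tau(G')\ge k-n\ge(1-\eps/2)k$.

There are at most $(k+1)^n$ possible graphs $G'$. By the first case, applied with $\eps/2$, there is a constant $\kappa''>0$, depending only on $G$ and $\eps$, and a network on $G'$ with $q$ levels per component that has at least
\[
\kappa''q^{(1-\eps/2)^2k}\ \ge\ \kappa''q^{(1-\eps)k}\ \ge\ \kappa''2^{-k}\mu^{1-\eps}
\]
disjoint strong trap domains. Group the copies of each vertex $i$ into one component with $q^{w_i}\le|X_i|$ values. This gives a network on $G$. Updating a set of its components amounts to updating all their copies, so the strong trap domains are preserved. We conclude with Remark~\ref{rem:extend}.
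\end{proof}

Theorem~\ref{th:weak} follows, since $\mu(G,X)=q^{\tau(G)}$ when all the intervals have size $q$.

\begin{remark}
Theorem~\ref{th:weak} remains true if every edge of $G$ is required to appear in $G(F)$. It suffices to add a new value to each alphabet, and to let $f_v$ return this value whenever an in-neighbor holds it. It also remains true if the transition graph allows any set of components to be updated at once. Indeed, the lower bound is given by strong trap domains, and adding transitions cannot increase the number of attractors.
\end{remark}

\section{Unitary attractors and fixed points}\label{sec:unit}

For the unitary dynamics, cyclic attractors bring almost nothing more than fixed points, whatever the signs. Recall that $G(F)$ has no positive (resp.\ negative) edge from $j$ to $i$ if and only if $f_i$ is non-increasing (resp.\ non-decreasing) in $x_j$.

\begin{theorem}\label{th:unit}
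For every $F:X\to X$, there is a map $\tilde F:X\to X$ such that $G(\tilde F)$ is a signed subgraph of $G(F)$ and such that the number of attractors in $\Gamma[F]$ is at most
\[
|\{x\in X:\tilde F(x)=x\}|\cdot\prod_{i=1}^n\big(1+\lfloor\log_2|X_i|\rfloor\big).
\]
\end{theorem}

\begin{proof}
We may assume that $X_i=\{1,\dots,q_i\}$. Let $x^{i\to a}$ be the state obtained from $x$ by setting its $i$th component to $a$.

We first deal with the loops. If $G(F)$ has a positive loop at $i$, put $h_i(x)=x_i$. Otherwise $f_i$ is non-increasing in $x_i$, and we put
\[
h_i(x)=\max\{a\in X_i: f_i(x^{i\to a})\ge a\}.
\]
This set contains $1$. In this second case, $h_i$ does not depend on $x_i$, and it is non-decreasing (resp.\ non-increasing) in $x_j$ whenever $f_i$ is. Moreover, $x_i<h_i(x)$ implies $f_i(x)\ge h_i(x)>x_i$, and $x_i>h_i(x)$ implies $f_i(x)<x_i$. So, in both cases, $\Gamma[F]$ has a path from $x$ to $x^{i\to a}$ for every $a$ between $x_i$ and $h_i(x)$, ends included. Also, the interaction graph of $(h_1,\dots,h_n)$ is a signed subgraph of $G(F)$.

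For each tuple $d$ of integers with $0\le d_i\le\log_2q_i$, define $F^d:X\to X$ by
\[
f^d_i(x)=\min\Big(q_i,\ 2^{d_i+1}\big\lfloor h_i(x)/2^{d_i+1}\big\rfloor+2^{d_i}\Big).
\]
Each $f_i^d$ is a non-decreasing function of $h_i$, so $G(F^d)$ is a signed subgraph of $G(F)$.

Let $A$ be an attractor of $\Gamma[F]$. Choose $x\in A$ so as to maximize $\sum_id_i$, where $2^{d_i}$ is the largest power of $2$ dividing $x_i$. We claim that $|h_i(x)-x_i|<2^{d_i}$ for all $i$. Otherwise, one of the two integers $a=x_i\pm2^{d_i}$ lies between $x_i$ and $h_i(x)$. Then $x^{i\to a}\in A$ and $2^{d_i+1}$ divides $a$, which contradicts the choice of $x$. Since $2^{d_i+1}$ divides $x_i-2^{d_i}$, the claim gives $f_i^d(x)=x_i$ for all $i$.

So each attractor contains a fixed point of one of the maps $F^d$. The attractors are disjoint, and it remains to take for $\tilde F$ a map $F^d$ with the most fixed points.
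\end{proof}

In particular, $\fix(G,q)\le\att[G,q]\le(1+\log_2q)^n\fix(G,q)$, which proves Theorem~\ref{th:weakunit}.

\section{Comments}\label{sec:comments}

\subsection{Testing a model against a number of attractors}

It is proposed in \cite{R09} to reject a pair $(G,X)$ when $\mu(G,X)$ is smaller than the number of cell types to be explained. For $\Gamma(F)$, Theorem~\ref{th:main} shows that no test based on $X$ and on the unsigned graph can improve the exponent, on any graph. For $\Gamma[F]$, Theorem~\ref{th:unit} shows that every upper bound on the number of fixed points that is valid for a signed graph and its subgraphs is also, up to logarithmic factors, a bound on the number of attractors. For the pentagon, it replaces the bound $q^3$ of Theorem~\ref{th:richard} by $q^{5/2}(1+\log_2q)^5$.

\subsection{Storage on a graph}

Let $G$ have no loop, and view its vertices as servers. A server that fails is rebuilt from its in-neighbors. If it must recover its former content, the amount of data that the system can hold is the storage capacity of \cite{M15}, which is $g(G)$ times the size of a server, asymptotically. Suppose now that only the data must survive, as in the functional repair of \cite{DGW10}. Disjoint trap domains of $\Gamma(F)$ are precisely data values that remain distinguishable after any sequence of repairs. By Theorem~\ref{th:weak}, the capacity then rises to $\tau(G)$. This is achieved by fixed deterministic repair rules, with no coordinator, and with all the bookkeeping counted in the size of the servers.

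\subsection{Signs and small alphabets}

Theorem~\ref{th:main} does not prescribe the signs, and the networks we construct may have both signs on an edge. For $\Gamma(F)$, the exponent attached to a signed graph is not given by its positive feedback vertex sets: the map $x\mapsto q+1-x$ on $\{1,\dots,q\}$ has no positive circuit and has $\lceil q/2\rceil$ attractors. We do not know this exponent in general.

The constant $\kappa$ given by the proof is extremely small, so the theorem says nothing about a fixed alphabet, and in particular nothing about Boolean networks. It would be interesting to know how large $q$ must be. Example~\ref{ex:pentagon} also suggests a sharper question: is $\att(G,q)=\Theta(q^{\tau(G)})$ for every $G$? By the proof of Theorem~\ref{th:main}, a single rich scheme on $V$ without auxiliary registers would be enough.

\end{document}
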